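\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\era}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{The Rank Hierarchies of Algebraic Synchronization Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the expressive power of algebraic recursion schemes over
the signatures of Basic CCS and Basic Process Algebra depends on the number
of parameters. Both hierarchies are strict at every level up to bisimilarity,
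and the second is strict even up to language equivalence. We find all
inclusions between their levels, over every non-empty alphabet. We also show
that the minimization of a tree defined without parameters may have an
undecidable first-order theory, although it is again definable without
parameters if the tree is finitely branching. These results answer the three
questions left open by Aceto, Carayol, \'Esik and Ing\'olfsd\'ottir.
\end{abstract}
\maketitle

\section{Introduction}

A recursion scheme describes an infinite behaviour by finitely many
equations, whose parameters carry information from one call to the next. For
example, the scheme
\[
S=F(a,a),\qquad
F(v_1,v_2)=v_1\cdot v_2+F(v_1\cdot v_1,\;v_2\cdot v_2\cdot v_2)
\]
defines a process whose terminating runs have the lengths $2^n+3^n$. One
expects both parameters to be necessary. A competing scheme, however, may nest
its calls, copy its arguments, and pass arguments that are themselves infinite
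nondeterministic processes.

Aceto, Carayol, \'Esik and Ing\'olfsd\'ottir~\cite{ACEI} studied the
synchronization trees defined by recursion schemes over two signatures: the
signature $\Gamma$ of Basic CCS, which has action prefixing, and the signature
$\Delta$ of Basic Process Algebra (BPA), which has sequential product. They
proved that, up to isomorphism and up to bisimilarity,
\[
\Gamma\text{-regular}\subsetneq\Delta\text{-regular}\subsetneq
\Gamma\text{-algebraic}\subsetneq\Delta\text{-algebraic},
\]
and they asked three questions. Does the \emph{rank} of a scheme, that is, the
largest number of parameters of its functor variables, induce strict
hierarchies? Is the minimization of a $\Delta$-regular tree $\Delta$-regular,
or at least in the Caucal hierarchy? Is the minimization of a tree defined by a
$\Gamma$-scheme of rank one $\Gamma$-algebraic?

Our main contribution refines their hierarchy to a complete classification by
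rank (Theorem~\ref{thm:main}). Write $\Gamma_k$ and $\Delta_k$ for the classes
of trees defined by schemes of rank at most $k$. Up to isomorphism and up to
bisimilarity,
\[
\Gamma_0\subsetneq\Delta_0\subsetneq\Gamma_1\subsetneq\Gamma_2\subsetneq\cdots,
\qquad
\Delta_0\subsetneq\Delta_1\subsetneq\Delta_2\subsetneq\cdots,
\qquad
\Gamma_k\subsetneq\Delta_k ,
\]
and the only inclusions are those that follow from these. In particular,
$\Gamma_{k+1}\not\subseteq\Delta_k$, so sequential product cannot in general
replace even one parameter. On particular trees, in contrast, it replaces
arbitrarily many, and we determine exactly which pairs of ranks a tree can
have. Up to language equivalence the picture is
\[
\Gamma_0\subsetneq\Delta_0=\Gamma_1=\Gamma_2=\cdots
\subsetneq\Delta_1\subsetneq\Delta_2\subsetneq\Delta_3\subsetneq\cdots .
\]
Thus every additional argument increases the power of Fischer's outside-in
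macro grammars~\cite{Fischer}. A single action suffices for all these
separations.

Our second contribution concerns minimization. We construct a $\Delta$-regular
tree whose minimization has an undecidable first-order theory
(Theorem~\ref{thm:neg}), which answers the other two questions in the negative.
The tree is infinitely branching, and this is unavoidable: the finitely
branching members of $\Delta_0$, and those of $\Gamma_1$, are closed under
minimization (Theorem~\ref{thm:pos}).

Several earlier results are close to ours. The case
$\Gamma_1\not\subseteq\Delta_0$ is in~\cite{ACEI}, from which we take the idea
of obstructing sequential product by placing an exit at every vertex. Our
separating trees also resemble the languages behind the degree hierarchy of
Harrison and Havel~\cite{HH}, which concerns deterministic devices. For macro
grammars that never copy an argument, lower bounds come from the theory of
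multiple context-free grammars~\cite{SK,SMFK}. These bounds do not apply when
copying is allowed. The idea of choosing a language that forces every copied
argument to denote a single word comes from the copying theorems of Fischer and
of Engelfriet and Skyum~\cite{ES,Fischer}. Finally, Burkart, Caucal and
Steffen~\cite{BCS} proved that the bisimulation quotient of a BPA graph is a
regular graph. Their processes are guarded and do not use the constant $1$, so
they have bounded branching and no intermediate termination.
Theorem~\ref{thm:pos} needs neither restriction.

Section~\ref{sec:prelim} recalls the definitions and gives two basic lemmas.
Section~\ref{sec:rank} establishes the classification by rank, and
Section~\ref{sec:min} treats minimization. Section~\ref{sec:open} lists some
remaining problems.

\section{Synchronization trees and recursion schemes}\label{sec:prelim}

Section~\ref{sec:defs} fixes our notation, which follows~\cite{ACEI}.
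Section~\ref{sec:basic} describes how the value of a call depends on its
arguments, and what its subtrees are. Throughout, $A$ is a finite non-empty set
of actions, $a\in A$, $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$.

\subsection{Trees, schemes and ranks}\label{sec:defs}

A \emph{synchronization tree}, or just a tree, is a countable rooted tree with
edges labelled in $A\cup\{\ex\}$, in which every edge labelled $\ex$ (an
\emph{exit}) ends in a leaf. A \emph{subtree} is always rooted at the root or
at the target of an edge labelled in $A$. We write $t\era{a}t'$, and call $t'$
a \emph{successor} of $t$, if an $a$-edge leads from the root of $t$ to the
subtree $t'$. The \emph{path language} $L(t)$ is the set of labels of paths
from the root to the source of an exit. Trees with the same path language are
\emph{language equivalent}.

The sum $t+t'$ identifies the two roots, and the product $t\cdot t'$ replaces
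every exit of $t$ with a copy of $t'$. The tree $0$ has no edges, $1$ is a
single exit, and $a$ is an $a$-edge followed by an exit. Prefixing is given by
$a.t=a\cdot t$. Up to isomorphism, product is associative with unit $1$,
$(t+t')\cdot s=t\cdot s+t'\cdot s$, and $t\cdot s=t$ if $t$ has no exits.
Bisimilarity, with $\ex$ treated as a label, is a congruence, written $\sim$.
We call $s$ a \emph{summand} of $t$, written $s\sqsubseteq t$, if $s+t\sim t$.

The signature $\Gamma$ consists of $+,0,1$ and the prefixing operations, and
$\Delta$ consists of $+,\cdot,0,1$ and the constants in $A$. A \emph{scheme}
over $\Sigma\in\{\Gamma,\Delta\}$ has one equation $F(v_1,\ldots,v_l)=e_F$ for
each of finitely many functor variables $F$. Here $l$ is the \emph{rank} of
$F$, and $e_F$ is a term built from $\Sigma$, the functor variables and
$v_1,\ldots,v_l$. The first functor variable, $S$, has rank $0$. Recursion need
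not be guarded.

Let $F^0$ be constantly $0$, and let $F^{h+1}$ be given by $e_F$ with every
functor variable $G$ read as $G^h$. For a tuple $\bar t$ of trees, the trees
$F^h(\bar t)$ form a chain of embeddings whose union $F(\bar t)$ gives the
initial solution~\cite[Section~2]{ACEI}. Every \emph{closed} term, that is,
every term without parameters, thus has a value. The scheme \emph{defines} the
value of $S$.

We write $\Sigma_k$ for the class of trees defined, up to isomorphism, by
$\Sigma$-schemes whose functor variables have rank at most $k$. The trees in
$\Sigma_0$ are \emph{$\Sigma$-regular}, and those in $\bigcup_k\Sigma_k$ are
\emph{$\Sigma$-algebraic}. Let $\rk_\Sigma(t)$ be the least $k$ such that $t$
is bisimilar to a tree in $\Sigma_k$, or $\infty$ if there is none.

\begin{prop}[{\cite[Section~3]{ACEI}}]\label{prop:known}\leavevmode
\begin{enumerate}
\item $\Gamma_k\subseteq\Delta_k$ for every $k$.
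\item A tree is in $\Delta_0$ iff it is defined by a $\Gamma$-scheme that
consists of $S=F(1)$ and of equations for unary functor variables in which
neither $S$ nor $1$ occurs. In particular, $\Delta_0\subseteq\Gamma_1$.
\item The path languages of $\Gamma_0$ are the regular languages. Those of
$\Delta_0$, and of $\Gamma_k$ for each $k\geq1$, are the context-free languages.
\end{enumerate}
\end{prop}

\subsection{Basic properties}\label{sec:basic}

Regard $v_1,\ldots,v_l$ as additional actions, and let $p,t_1,\ldots,t_l$ be
trees over the enlarged alphabet. The \emph{substitution} $p[\bar t]$ is
defined as follows. Replace each $v_j$-edge $(x,y)$ of $p$ with a fresh copy of
$t_j$ rooted at $x$. Give the exits of this copy a new label $\iota$, and add
an $\iota$-edge from each of their targets to $y$. Then unfold the resulting
graph from its root and contract the $\iota$-edges. For a functor variable $F$,
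put $p_F=F(v_1,\ldots,v_l)$ and $p_F^h=F^h(v_1,\ldots,v_l)$.

\begin{lem}\label{lem:subst}\leavevmode
\begin{enumerate}
\item $F(r_1,\ldots,r_l)[\bar t]\cong F(r_1[\bar t],\ldots,r_l[\bar t])$. In
particular, $F(\bar t)\cong p_F[\bar t]$. The same holds for $F^h$ and $p_F^h$.
\item If $t_j\sim t_j'$ for all $j$, then $p[\bar t]\sim p[\bar t']$.
\item The words of $L(p[\bar t])$ are obtained from those of $L(p)$ by
replacing each occurrence of each $v_j$, independently, with a word of $L(t_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
A path in the graph above follows a path of $p$, crosses each $v_j$-edge along
a path of $t_j$ that ends with an exit, and may stop inside a copy of some
$t_j$. This gives (3). It also shows that $p\mapsto p[\bar t]$ commutes
naturally with sum, product and unions of chains, fixes the constants of
$\Delta$, and maps $v_j$ to $t_j$. Statement (1) follows for $F^h$ by induction
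on $h$ and on terms, and then for $F$ by taking unions. In (2) the two graphs
are bisimilar, and unfolding and contraction preserve bisimilarity.
\end{proof}

By the same argument, replacing the actions in a $\Delta$-scheme with finite
terms performs the corresponding substitution on the tree that it defines. In
particular, we may rename all actions to $a$. In lower bounds for trees and
languages that use only $a$, we can therefore assume that $A=\{a\}$.

An \emph{unfolding} of a closed term is obtained by finitely many replacements
of a call with the corresponding instance of its right-hand side. Unfolding
does not change the value.

\begin{lem}\label{lem:subtree}
Every successor of the value of a closed term $u$ is a product of values of
subterms of an unfolding of $u$. Over $\Gamma$, a single factor suffices. Hence
every subtree of the tree defined by a scheme is the value of a closed term,
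and $\rk_\Sigma(t')\leq\rk_\Sigma(t)$ whenever $t'$ is a subtree of $t$.
\end{lem}

\begin{proof}
The value of $u$ is the image, under a continuous morphism, of the infinite
term obtained by unfolding $u$ completely~\cite{ACEI,BEmezei}. Each of its
edges is therefore already present when the outermost calls of some unfolding
$u'$ are replaced with $0$. We prove the first statement for such an edge
leaving the root, by induction on $u'$, which cannot be a call, $0$ or $1$. If
$u'=a$, the successor is the empty product, and if $u'=a.u_1$, it is the value
of $u_1$. If $u'$ is a sum, we pass to the summand containing the edge. If
$u'=u_1\cdot u_2$, the edge leaves the root of $u_1$ or that of a copy of
$u_2$. We apply the induction hypothesis to that term and, in the first case,
append the factor $u_2$.

The second statement follows by induction on depth. For the third, add a new
first equation whose right-hand side is the closed term obtained.
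\end{proof}

\section{Comparison between the levels of the two hierarchies}\label{sec:rank}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
The following statements hold over every non-empty alphabet.
\begin{enumerate}
\item For every $m\geq1$, some deterministic tree in $\Delta_m$ is not language
equivalent to any tree in $\Delta_{m-1}$.
\item Let $d\in\N$ and $g\in\N\cup\{\infty\}$. There is a tree $t$ with
$\rk_\Delta(t)=d$ and $\rk_\Gamma(t)=g$ if, and only if,
\[
1\leq d\leq g\qquad\text{or}\qquad(d,g)\in\{(0,0),(0,1)\}.
\]
The tree can be chosen of bounded out-degree. The same holds when ranks are
defined up to isomorphism.
\end{enumerate}
\end{thm}

\begin{cor}
Up to isomorphism and up to bisimilarity, each of the inclusions
$\Gamma_j\subseteq\Gamma_k$, $\Delta_j\subseteq\Delta_k$ and
$\Gamma_j\subseteq\Delta_k$ holds iff $j\leq k$, and
$\Delta_j\subseteq\Gamma_k$ holds iff $j=0<k$.
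\end{cor}

We prove statement (1) in Section~\ref{sec:lang} and statement (2) in
Section~\ref{sec:bisim}.

\subsection{Ranks up to language equivalence}\label{sec:lang}

We identify the word $a^n$ with $n$, so that concatenation of languages becomes
addition of subsets of $\N$. Fix $m\geq1$ and put
\[
\lambda_n=2^n+3^n+\cdots+(m+1)^n,\qquad L_m=\{\lambda_n\mid n\in\N\}.
\]
Let $W_m\in\Delta_m$ be the tree defined by
\begin{align*}
S&=a^m\cdot F(a,\ldots,a),\\
F(v_1,\ldots,v_m)&=1+v_1\cdot v_2^2\cdots v_m^m\cdot
F(v_1^2,v_2^3,\ldots,v_m^{m+1}).
\end{align*}
Since $\lambda_0=m$ and $\lambda_{n+1}-\lambda_n=\sum_{j\in[m]}j(j+1)^n$, this
tree is an infinite path with an exit at each depth $\lambda_n$. It is
deterministic, and $L(W_m)=L_m$. As $\lambda_{n+1}\geq2\lambda_n>0$, the set
$L_m$ is \emph{progression-free}: it contains no three distinct numbers in
arithmetic progression.

Consider any $\Delta$-scheme over $\{a\}$, and let $L$ be the path language of
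its tree. The words of $L(p_F)$ are the \emph{patterns} of $F$, and those of
$L(p_F^h)$ are its patterns \emph{of stage $h$}. The \emph{support} of a
pattern $p$ is the set $U$ of indices of the parameters that occur in it. For
$w\in\N^U$, put
\[
p(w)=|p|_a+\sum_{j\in U}|p|_{v_j}\,w_j ,
\]
where $|p|_x$ counts the occurrences of $x$. Let $F\langle w\rangle$ be the
path language of $F$ on the arguments $a^{w_j}$ for $j\in U$ and the tree $0$
for $j\notin U$. By Lemma~\ref{lem:subst}, it contains the set
\[
R(F,U,w)=\{p(w)\mid p\text{ is a pattern of $F$ with support }U\}.
\]

\begin{defi}
A \emph{slice} is a tuple $(F,U,w,c)$, with $w\in\N^U$ and $c\in\N$, such that
$c+F\langle w\rangle\subseteq L$. It is \emph{rich} if $R(F,U,w)$ is infinite.
\end{defi}

\begin{lem}\label{lem:rich}
If $L$ is infinite and progression-free, then there are infinitely many rich
slices.
\end{lem}

\begin{proof}
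We assign a finite set to every rich slice and show that these sets cover $L$.

Given a slice $(F,U,w,c)$, interpret the parameters as in the definition of
$F\langle w\rangle$. For a subterm $u$ of $e_F$, let $X(u)$ be its path
language, and let $X_h(u)\subseteq X(u)$ be its path language when every $G$ is
read as $G^h$. Define a finite set $Y(u)$ as follows. For constants and
parameters, $Y(u)=X(u)$. Further,
\[
Y(u_1+u_2)=Y(u_1)\cup Y(u_2),\qquad Y(u_1\cdot u_2)=Y(u_1)+Y(u_2).
\]
Finally, $Y(G(u_1,\ldots,u_l))$ is the union of those sets $R(G,U',w')$ that
are finite, where $U'\subseteq[l]$ and $w'_j\in Y(u_j)$ for all $j\in U'$. The
set assigned to the slice is $c+Y(e_F)$.

\smallskip
\emph{Claim 1.} If $X(u)=\{y\}$, then $y\in Y(u)$.

We use induction on $u$. Constants and parameters are immediate. In a sum, one
summand has language $\{y\}$, and in a product, both factors have singleton
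languages. If $u=G(u_1,\ldots,u_l)$, then $y$ arises from a pattern of $G$ with
some support $U'$. For $j\in U'$ the set $X(u_j)$ is a singleton $\{w'_j\}$,
since otherwise changing one occurrence of $v_j$ would give a second element of
$X(u)$. Thus $w'_j\in Y(u_j)$ and $R(G,U',w')=\{y\}$, which proves the claim.

\smallskip
Now fix $z\in L$. Say that a slice $(F,U,w,c)$ \emph{yields $z$ at stage $h$}
if $z=c+p(w)$ for a pattern $p$ of $F$ of stage $h$ and support $U$. The slice
given by $S$, the empty support and $c=0$ is rich and yields $z$ at some stage.
Choose a rich slice $(F,U,w,c)$ that yields $z$ at the least possible stage.
There are no patterns of stage $0$, so this stage has the form $h+1$.

\smallskip
\emph{Claim 2.} Let $u$ be a subterm of $e_F$, $y\in X_h(u)$ and $c'\in\N$. If
$c'+y=z$ and $c'+X(u)\subseteq L$, then $y\in Y(u)$.

Again we use induction on $u$. Constants, parameters and sums are immediate. If
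$u=u_1\cdot u_2$, write $y=y_1+y_2$ with $y_i\in X_h(u_i)$, and apply the
induction hypothesis to $u_1$ with $c'+y_2$ and to $u_2$ with $c'+y_1$.

Let $u=G(u_1,\ldots,u_l)$. Then $y$ is obtained from a pattern $q$ of $G$ of
stage $h$, with support $U'$ say, by giving each occurrence of $v_j$ a value in
$X_h(u_j)$. Let $j\in U'$.
\begin{itemize}
\item Suppose that $v_j$ occurs at least twice. If $X(u_j)$ contained distinct
$x$ and $x'$, we could give two occurrences the values $(x,x)$, $(x,x')$ and
$(x',x')$, keeping the others fixed. This would produce a progression in
$c'+X(u)\subseteq L$. So $X(u_j)$ is a singleton $\{w'_j\}$, and
$w'_j\in Y(u_j)$ by Claim~1.
\item Suppose that $v_j$ occurs once, with value $w'_j$. Then
$(z-w'_j)+X(u_j)\subseteq c'+X(u)\subseteq L$, and $w'_j\in Y(u_j)$ by the
induction hypothesis.
\end{itemize}
Hence $y=q(w')$. As $G\langle w'\rangle\subseteq X(u)$, the tuple
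$(G,U',w',c')$ is a slice, and it yields $z$ at stage $h$. By minimality it is
not rich. So $R(G,U',w')$ is finite and $y\in Y(u)$, which proves the claim.

\smallskip
We have $z-c\in X_h(e_F)$ and $X(e_F)=F\langle w\rangle$. Claim~2 therefore
gives $z\in c+Y(e_F)$.
\end{proof}

The next proposition establishes Theorem~\ref{thm:main}(1).

\begin{prop}\label{prop:lang}
No tree in $\Delta_{m-1}$ has path language $L_m$.
\end{prop}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:rich}, there are $F$ and $U$, with
$|U|<m$, and an infinite sequence of distinct rich slices $(F,U,w^\nu,c^\nu)$,
$\nu\in\N$. The numbers $\sigma_\nu=c^\nu+\sum_jw^\nu_j$ tend to infinity. Pass
to a subsequence for which the affine hull $H\subseteq\mathbb{Q}^U$ of the
$w^\nu$ has the least possible dimension. A proper affine subspace of $H$ then
contains $w^\nu$ for only finitely many $\nu$.

As the first slice is rich, $F$ has patterns $p_0,\ldots,p_m$ with support $U$
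whose values at $w^0$ are distinct. They are distinct affine functions on $H$.
So for all large $\nu$ the numbers
\[
z_{i,\nu}=c^\nu+p_i(w^\nu)\qquad(0\leq i\leq m)
\]
are distinct elements of $L_m$. Every $v_j$ with $j\in U$ occurs in $p_i$, so
$\sigma_\nu\leq z_{i,\nu}\leq(|p_i|+1)(\sigma_\nu+1)$. The ratios
$z_{i,\nu}/z_{i',\nu}$ are therefore bounded. Since
$\lambda_{n+r}\geq2^r\lambda_n$, we may pass to a further subsequence on which
\[
z_{i,\nu}=\lambda_{n_\nu+r_i}
\]
for fixed distinct $r_0,\ldots,r_m\in\N$, where $n_\nu\to\infty$.

The $m+1$ vectors $(1,(|p_i|_{v_j})_{j\in U})$ lie in a space of dimension at
most $m$. Let $\gamma_0,\ldots,\gamma_m$ be the coefficients of a non-trivial
linear relation between them, and put $Q(x)=\sum_i\gamma_ix^{r_i}$. Then
$Q(1)=0$, and
\[
\sum_{b=2}^{m+1}Q(b)\,b^{n_\nu}=\sum_i\gamma_iz_{i,\nu}=\sum_i\gamma_i|p_i|_a
\]
does not depend on $\nu$. Hence $Q(b)=0$ for $2\leq b\leq m+1$, since otherwise
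the largest $b$ with $Q(b)\neq0$ would make the left-hand side unbounded. So
$Q$ is a non-zero polynomial with at most $m+1$ monomials and at least $m+1$
positive roots. This contradicts Descartes' rule of signs.
\end{proof}

\subsection{Ranks up to bisimilarity and isomorphism}\label{sec:bisim}

Fix $m\geq1$. For $i\in[m]$ and $n\in\N$, define
\begin{align*}
C_0&=1, & C_{n+1}&=1+a.C_n,\\
B_{i,0}&=1+a.C_0+a.C_{i+1}, & B_{i,n+1}&=1+a.B_{i,n}.
\end{align*}
Let $T^{(m)}\in\Gamma_m$ be the tree defined by
\begin{align*}
S&=F(B_{1,0},\ldots,B_{m,0}),\\
F(v_1,\ldots,v_m)&=1+a.v_1+\cdots+a.v_m+a.F(1+a.v_1,\ldots,1+a.v_m).
\end{align*}
Then $T^{(m)}=T_0$, where $T_n=1+\sum_ia.B_{i,n}+a.T_{n+1}$.

The trees $C_n$, $B_{i,n}$ and $T_n$ are pairwise non-bisimilar. Indeed, only
the $T_n$ have an infinite path. The tree $C_n$ has height $n$, counting
$a$-edges only, and none of its subtrees has two successors. The tree $B_{i,n}$
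first offers two non-bisimilar successors at depth $n$, and these determine
$i$. Finally, $T_n$ is determined by its successor $B_{1,n}$. Inspecting the
lists of successors, we obtain two properties.
\begin{enumerate}
\item[(P1)] Every subtree of $T^{(m)}$ has an exit at its root.
\item[(P2)] If $t$ is a subtree of $T^{(m)}$ and $t\era{a}t'$, then no
successor of $t$ is bisimilar to a successor of $t'$.
\end{enumerate}

A \emph{piece} is a summand of a subtree of $T^{(m)}$. A tree over $\{a\}$ is
\emph{shallow} if it is bisimilar to $0$, $1$, $a$ or $1+a$. The next lemma
shows that sequential product is of little use in building pieces.

\begin{lem}\label{lem:prime}
If $r\cdot s$ is a piece, then $r$ is shallow or $s\sim1$.
\end{lem}

\begin{proof}
If $r$ is not shallow, then $r\era{a}r'$ with $r'\not\sim1$. The tree
$r'\cdot s$ is bisimilar to a subtree of $T^{(m)}$, so by (P1) both $r'$ and
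$s$ have an exit at the root. Hence $r'$ has a successor $r''$, which by (P1)
also has an exit at the root. Any successor of $s$ would now be a successor of
both $r'\cdot s$ and $r''\cdot s$, contrary to (P2). So $s\sim1$.
\end{proof}

\begin{prop}\label{prop:bisim}
The tree $T^{(m)}$ is not bisimilar to any tree in $\Delta_{m-1}$.
\end{prop}

\begin{proof}
Suppose that a $\Delta$-scheme of rank less than $m$ defines a tree bisimilar
to $T^{(m)}$. Say that a tree has \emph{level} $n$ if it is a summand of $T_n$
and has an infinite path. It then has a successor bisimilar to $T_{n+1}$, so
its level is unique.

Let $N\in\N$. By Lemma~\ref{lem:subtree}, some closed term has a value of level
at least $N$. Take a shortest such term, and let $n\geq N$ be the level of its
value. The term is not a constant. It is not a sum, since one of the two
summands would have level $n$. Nor is it a product with factors of values $r$
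and $s$. Indeed, by Lemma~\ref{lem:prime}, either $s\sim1$ and $r$ has level
$n$, or $r\cdot s$ is bisimilar to $s$, $a\cdot s$ or $s+a\cdot s$ and $s$ has
level $n$ or $n+1$. So the term is a call. Its value is $F(t_1,\ldots,t_l)$,
where $l<m$ and no $t_j$ has level at least $N$.

Call a tree \emph{small} if it is a summand of a subtree of some $B_{i,0}$.
Shallow trees are small, being summands of $C_1$. The small trees form finitely
many bisimilarity classes, and we fix a representative of each. Let $r_j$ be
the representative of $t_j$ if $t_j$ is small, and let $r_j=v_j$ otherwise. Put
$q=F(r_1,\ldots,r_l)$. By Lemma~\ref{lem:subst}, $q[\bar t]\sim F(\bar t)$. As
$N$ varies, there are only finitely many possibilities for $q$. We obtain a
contradiction by showing that $q$ determines $n$.

Write $q^x$ for the subtree of $q$ at $x$. Consider a $v_j$-edge $(x,y)$ of $q$
such that the path to $x$ consists of $a$-edges. Then $t_j\cdot q^y[\bar t]$ is
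a piece and $t_j$ is not shallow, so $q^y[\bar t]\sim1$ by
Lemma~\ref{lem:prime}. Every tree substituted for a parameter that occurs in
$q$ has a successor. Hence only exits leave $y$, and $q^y\sim1$. It follows
that all parameter edges of $q$ are of the kind just considered. Up to
bisimilarity, $q[\bar t]$ is thus obtained by removing each $v_j$-edge and
adding $t_j$ as a summand at its source.

If $v_j$ occurs in $q$, then $t_j$ is a summand of a subtree of $q[\bar t]$. It
has no infinite path, as otherwise it would have level at least $n$. Being a
piece, it therefore has finite height. Since $q[\bar t]$ has an infinite path,
$q$ itself has an infinite path of $a$-edges. Take a vertex $x$ on that path
whose depth $\rho\geq1$ exceeds the heights of all these $t_j$. Then
$q^x[\bar t]\sim T_{n+\rho}$.

Say that a tree has \emph{colour} $i$ if it is not small and is a summand of
$B_{i,k+1}$ for some $k$. It then has a successor, and all its successors are
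bisimilar to $B_{i,k}$. So a tree has at most one colour. As $l<m$, some
$i\in[m]$ is not the colour of any $t_j$. The tree $q^x[\bar t]$ has a
successor bisimilar to $B_{i,n+\rho}$. By the choice of $\rho$, this successor
does not come from any $t_j$, so it is $q^y[\bar t]$ for an $a$-edge $(x,y)$.
If some $v_j$ occurred in $q^y$, then $t_j$ would be a summand of a subtree of
$B_{i,n+\rho}$ that is not small, and so would have colour $i$. Hence $q^y$
contains no parameters, and $q^y\sim B_{i,n+\rho}$.

Suppose that another value of $N$ gives the same $q$, with arguments $\bar t'$
and level $n'$. The subtree $q^x[\bar t']$ lies at depth $\rho$ and has an
infinite path, so it is bisimilar to $T_{n'+\rho}$. It has the successor
$q^y\sim B_{i,n+\rho}$. Therefore $n'=n$.
\end{proof}

Removing the exits preserves the $\Gamma$-rank of $T^{(m)}$, but allows a
$\Delta$-scheme to make do with one parameter.

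\begin{prop}\label{prop:save}
The tree $V_m=T^{(m)}\cdot0$ belongs to $\Gamma_m\cap\Delta_1$, and
$\rk_\Gamma(V_m)=m$. Moreover, $V_1\in\Delta_0$.
\end{prop}

\begin{proof}
Replacing $1$ with $0$ in the scheme for $T^{(m)}$ shows that
$V_m\in\Gamma_m$. The tree $V_m$ is also defined by
\[
S=G(1),\qquad G(v)=a\cdot G(a\cdot v)+\sum_{i\in[m]}a\cdot v\cdot B_{i,0}\cdot0,
\]
and $V_1$ is defined by $S=X\cdot B_{1,0}\cdot0$ and $X=a+a\cdot X\cdot a$.

Given a $\Gamma$-scheme for a tree bisimilar to $V_m$, replace every subterm
$a.u$ with $a.(1+u)$ and add the first equation $S'=1+S$. This preserves the
rank and adds an exit at the root of every subtree, so the new tree is
bisimilar to $T^{(m)}$. By Propositions~\ref{prop:known}(1)
and~\ref{prop:bisim}, the rank is at least $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Proposition~\ref{prop:known}, $d\leq g$, and $d=0$ implies $g\leq1$.
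Conversely, the trees $0$ and $V_1$ realize $(0,0)$ and $(0,1)$.

If $1\leq d\leq g<\infty$, take $a.T^{(d)}+a.V_g$. This tree lies in
$\Delta_d\cap\Gamma_g$. Its ranks are at least $d$ and $g$, by
Lemma~\ref{lem:subtree} and Propositions~\ref{prop:bisim} and~\ref{prop:save}.

If $d\geq1$ and $g=\infty$, take $W_d$. By Proposition~\ref{prop:lang}, its
$\Delta$-rank is $d$ and its path language is not that of a tree in $\Delta_0$.
Its $\Gamma$-rank is then $\infty$ by Proposition~\ref{prop:known}(3).

All these trees have bounded out-degree. The upper bounds hold up to
isomorphism and the lower bounds up to bisimilarity, so both versions of the
statement follow.
\end{proof}

\section{Minimization}\label{sec:min}

A tree is \emph{reduced} if no vertex has two equally labelled edges with
bisimilar targets. Every tree $t$ is bisimilar to a reduced tree $\min(t)$, its
\emph{minimization}, which is unique up to isomorphism. The class $\Gamma_0$ is
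closed under minimization~\cite{BEbook}. In contrast,
\cite[Section~6.2]{ACEI} gives a tree in $\Gamma_2$ whose minimization has an
undecidable monadic second-order (MSO) theory. This minimization is not
$\Delta$-algebraic: the $\Delta$-algebraic trees lie in the Caucal
hierarchy~\cite[Section~4.3]{ACEI}, whose members have decidable
MSO-theories~\cite{Caucal}. We now settle the intermediate classes $\Delta_0$
and $\Gamma_1$. From here on, we often write products by juxtaposition.

\subsection{A minimization with an undecidable first-order theory}

We first show that the size of the alphabet is immaterial. For a tree $t$
without exits over $\{a_1,\ldots,a_N\}$, let its \emph{code} $\hat t$ be
obtained by substituting $a(a+a^{j+1}0)$ for each $a_j$. Coding preserves
finite branching and each class $\Delta_k$. It also preserves $\Gamma_k$, since
we may replace $a_j.u$ with $a.(a.u+a^{j+1}.0)$.

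\begin{lem}\label{lem:code}
The minimization of $\hat t$ is the code of $\min(t)$. Moreover, there are
first-order formulas $\psi_j(x,y)$, independent of $t$, such that, for a vertex
$x$ of $t$, $\psi_j(x,y)$ holds in $\hat t$ iff $(x,y)$ is an $a_j$-edge of $t$.
\end{lem}

\begin{proof}
No code is bisimilar to $a^j0$ with $j\geq1$. Otherwise, take the least such
$j$. The code has a successor $a\hat s+a\,a^i0\sim a^{j-1}0$. So
$\hat s\sim a^i0$ with $1\leq i=j-2$, a contradiction.

Consequently, $a\hat s+a\,a^i0\sim a\hat r+a\,a^j0$ iff $i=j$ and
$\hat s\sim\hat r$. It follows that $\{(s,r)\mid\hat s\sim\hat r\}$ is a
bisimulation, and that the code of a reduced tree is reduced. Coding preserves
bisimilarity, so the first statement holds. For the second, let $\psi_j(x,y)$
say that $y$ is a grandchild of $x$ and has a sibling whose subtree is a path
of length $j$.
\end{proof}

\begin{thm}\label{thm:neg}
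Over every non-empty alphabet there is a $\Delta$-regular tree whose
minimization has an undecidable first-order theory. This minimization lies
outside the Caucal hierarchy, and is neither $\Gamma$-algebraic nor
$\Delta$-algebraic.
\end{thm}

The idea is to store two trees in a single continuation. A scheme cannot delete
a summand of its continuation. It can, however, hide that summand up to
bisimilarity by adding all the values that the summand might have.

\begin{proof}
We use Post's correspondence problem in the following form. There are an
alphabet $\Theta$, a word $g_0$, and pairs $(g_i,h_i)$, $i\in[n]$, of non-empty
words, for which it is undecidable whether a given $z\in\Theta^*$ satisfies
\begin{equation}\label{eq:pcp}
g_{i_1}\cdots g_{i_s}\,g_0=h_{i_1}\cdots h_{i_s}\,z
\quad\text{for some $s\geq0$ and }i_1,\ldots,i_s\in[n].
\end{equation}
This is the standard reduction to the modified
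problem~\cite[Section~8.5]{HU}, applied to a fixed Turing machine with an
undecidable language, with all words reversed.

Take the actions $\Theta\uplus\{l,r,d,e\}$. Let
$\mathcal{Z}=\Theta\cup\{P_l,P_r\}$ and consider, for $x\in\{l,r\}$, the
equations
\[
Y_x=x+\sum_{Z\in\mathcal{Z}}Y_xZ,\qquad \Omega_x=Y_x0,\qquad
P_l=l+\Omega_r,\qquad P_r=r+\Omega_l .
\]
By the Beki\'c identity~\cite{BEbook}, $Y_x$ is the initial solution of its own
equation when $P_l$ and $P_r$ are given their values. Hence
$\Omega_x\cong\sum_{w\in\mathcal{Z}^*}xw0$. Call the trees $w0$, for
$w\in\mathcal{Z}^*$, \emph{plain}. Then $xy\sqsubseteq\Omega_x$ for every plain
$y$, and $\Omega_x$ has no exits. Put
\[
\langle y,z\rangle=lP_ry+rz,\qquad Q=P_lP_r,\qquad
\Pi_1=1+\Omega_r,\qquad\Pi_2=P_l(1+\Omega_l).
\]
If $y$ and $z$ are plain, then so is $P_ry$, and
\begin{equation}\label{eq:proj}
\begin{aligned}
\Pi_1\langle y,z\rangle&\cong lP_ry+rz+\Omega_r\sim lP_ry+\Omega_r\cong Qy,\\
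\Pi_2\langle y,z\rangle&\cong P_l(lP_ry+rz+\Omega_l)\sim P_l(rz+\Omega_l)\cong Qz.
\end{aligned}
\end{equation}

Represent words over $\Theta$ by the plain trees $[\varepsilon]=0$ and
$[\theta z]=\theta Q[z]$. In $Qy$ there is exactly one path labelled $lr$ from
the root, and it leads to $y$. So $Q[y]\sim Q[z]$ iff $[y]\sim[z]$, and by
induction on length this holds iff $y=z$. For a non-empty word
$g=\theta_1\cdots\theta_k$, let $\tilde g=\theta_1Q\theta_2\cdots Q\theta_k$, so
that $\tilde gQ[z]\cong[gz]$. Put $R_{g,h}=lP_r\tilde g\Pi_1+r\tilde h\Pi_2$. By
\eqref{eq:proj},
\begin{equation}\label{eq:step}
R_{g,h}\langle[y],[z]\rangle\sim\langle[gy],[hz]\rangle .
\end{equation}

Let $t$ be the tree defined by the equations above together with
\begin{align*}
S&=H0,\\
H&=G\,(lP_r[g_0]+r)+\sum_{\theta\in\Theta}\theta H\theta Q,\\
G&=d\,(e\Pi_1+e\Pi_2)+\sum_{i=1}^nG\,R_{g_i,h_i}.
\end{align*}
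All functor variables have rank $0$, and $t=H[\varepsilon]$ has no exits. We
have
\[
H[z]\cong G\langle[g_0],[z]\rangle+\sum_{\theta\in\Theta}\theta H[\theta z].
\]
So the reverse of $z$ labels a unique path from the root of $t$, and this path
leads to $H[z]$. By \eqref{eq:proj} and \eqref{eq:step}, the $d$-successors of
$H[z]$ are, up to bisimilarity, the trees
\[
eQ[g_{i_1}\cdots g_{i_s}g_0]+eQ[h_{i_1}\cdots h_{i_s}z].
\]
Minimization merges the two $e$-edges iff the two words are equal. Thus
\eqref{eq:pcp} holds iff, in $\min(t)$, some path from the root labelled by the
reverse of $z$ followed by $d$ ends in a vertex with exactly one outgoing
$e$-edge. This is a first-order sentence computable from $z$. Replacing its edge
relations with the formulas of Lemma~\ref{lem:code} gives the result for the
tree $\hat t$ over $\{a\}$.
\end{proof}

Bisimilarity is decidable for BPA~\cite{CHS}, and undecidable for infinitely
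branching prefix rewriting with control states~\cite{JS}. The construction
above places regular $\Delta$-schemes on the undecidable side.

\begin{cor}\label{cor:undec}
It is undecidable whether two $\Delta$-schemes of rank $0$ define bisimilar
trees.
\end{cor}

\begin{proof}
Equivalence is undecidable for finite transducers in which every transition
reads one letter and writes a non-empty word~\cite{Griffiths}. For each state
$p$ of such a transducer, let $G_p$ be the sum of the terms
$G_{p'}R_{\theta,h}$, over the transitions from $p$ to some $p'$ that read
$\theta$ and write the reverse of $h$, together with $d$ if $p$ is accepting.
Let $p_0$ be the initial state. By \eqref{eq:step}, $G_{p_0}\langle0,0\rangle$
is bisimilar to the sum of the trees $d\langle[y],[z]\rangle$, where $(y,z)$
ranges over the reversed input-output pairs. Two such sums are bisimilar iff
the transducers are equivalent.
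\end{proof}

\subsection{Finitely branching trees}

The infinite sums $\Omega_x$ cannot be avoided.

\begin{thm}\label{thm:pos}
If a finitely branching tree belongs to $\Delta_0$, or to $\Gamma_1$, then its
minimization belongs to the same class.
\end{thm}

The plan is to show that a finite automaton reading the continuation can tell
which edges are redundant. We use norms and unique solutions of guarded
equations, as in the classical theory of BPA~\cite{BBK,CHS}. The additional
difficulty comes from factors that may terminate immediately, since long
products of such factors have unbounded out-degree.

Let $t\in\Delta_0$ be finitely branching. Take a scheme for $t$ in which every
right-hand side is a constant, or the sum or product of two variables. Let
$\mathcal{X}$ be the set of variables whose values have finitely many
$A$-labelled edges at each vertex. By Lemma~\ref{lem:subtree}, each successor
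of an $X\in\mathcal{X}$ is a product of variables. If we cut this product after
its first factor without exits, all remaining factors lie in $\mathcal{X}$. We
may thus fix finitely many \emph{rules} $X\era{a}h$, with $h\in\mathcal{X}^*$,
that list the successors of the variables in $\mathcal{X}$. We call these words
$h$ the \emph{bodies}.

A \emph{process} is the bisimilarity class of a finitely branching tree. We
identify it with the finite set of its \emph{moves}: the pairs $(a,y)$ such
that $y$ is an $a$-successor, together with $\ex$ if the root has an exit.
Equations between words and processes will be equations between processes. Let
$\C$ be the set of processes denoted by words over $\mathcal{X}$.

The \emph{norm} $\nm{f}$ is the least length of a word in $L(f)$, or $\infty$
if there is none. It is additive on products. We call $f$ \emph{normed} if
$\nm f<\infty$, and \emph{transparent} if $\nm f=0$. The letters $w,w'$ will
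always denote transparent words, and $Z,Z'$ variables of finite positive norm.
The transitions of words are $wXf\era{a}hf$, for the rules $X\era{a}h$. A
\emph{descendant at depth $n$} is reached by $n$ transitions. The moves of $fx$
are the pairs $(a,f'x)$ with $f\era{a}f'$, together with the moves of $x$ if
$f$ is transparent.

A \emph{base} is $1$ or an unnormed variable. Every member of $\C$ is $fU$ for
a normed word $f$ and a base $U$. Let $\K$ be the set of processes denoted by
unnormed bodies, and let $k=|A|\,|\K|$. Let $c$ bound the finite norms of
variables and bodies. Let $b$ bound the number of moves of every variable, and
of every descendant of a body at depth at most $c$. We record six elementary
facts. In the first three, $f$ and $g$ may be arbitrary processes.

\begin{enumerate}
\item[(F1)] \emph{If $fx=gy$, $f$ is normed and $\nm f\leq\nm g$, then
$x\subseteq f'x=g'y$ for descendants $f'$ of $f$ and $g'$ of $g$ at depth
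$\nm f$, where $\nm{f'}=0$ and $\nm{g'}\geq\nm g-\nm f$.} Indeed, follow a
shortest path to an exit of $f$. The matching path cannot leave $g$.

\item[(F2)] \emph{If $\nm g>0$, then $x\subseteq gx$ has finitely many
solutions. So does $fx=gx$ if $\nm f\neq\nm g$.} For $\nm g>0$, the subsets of
$gx$ are the $g_0x$ with $g_0\subseteq g$, and each guarded equation $x=g_0x$
has at most one solution. The second statement follows from the first by (F1).

\item[(F3)] \emph{Given $y$ and $n$, only finitely many $x$ satisfy $y=fx$ for
some $f$ with $\nm f\leq n$.} Such an $x$ is a subset of a descendant of $y$ at
depth at most $n$.

\item[(F4)] \emph{Let $hx=h'y$, where $h,h'$ are bodies and $h$ is normed. If
$\nm h<\nm{h'}$, then $|x|\leq b$. If $\nm h=\nm{h'}$, then
$|x\setminus y|\leq b$.} This follows from (F1) and the choice of $b$.

\item[(F5)] \emph{Given $w$ and $y$, there is a subword $X_n\cdots X_1$ of $w$
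such that the processes $y_i=X_i\cdots X_1y$ form a chain
$y=y_0\subsetneq\cdots\subsetneq y_n=wy$.} It suffices to delete the letters
that add no move. We have $i\leq|y_i\setminus y|\leq bi$. Each move in
$y_{i+1}\setminus y_i$ is $(a,hy_i)$ for a body $h$, which is normed unless
$hy_i\in\K$.

\item[(F6)] \emph{For $y\in\C$ there is a finite set $N(y)\subseteq\C$ such
that every $wy$ either lies in $N(y)$ or has a successor in
$N(y)\setminus\K$.} Indeed, either the chain in (F5) has at most $k$ steps, or
one of its first $k+1$ steps adds a move with target outside $\K$.
\end{enumerate}

The first lemma lets us lower the norms on both sides of an equation by the
same amount, with finitely many exceptions.

\begin{lem}\label{lem:descent}
There is a finite set $\mathcal{D}$ of processes with the following property.
Suppose that $wZx=w'Z'x'$, and let $r=\min(\nm Z,\nm{Z'})$. Then either
$x,x'\in\mathcal{D}$, or $fx=gx'$ for words $f,g$ with $\nm f=\nm Z-r$ and
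$\nm g=\nm{Z'}-r$.
\end{lem}

\begin{proof}
We first find words $u,u'$ of the same finite norm, with lengths bounded in
terms of the rules alone, such that $uZx=u'Z'x'$. Consider the chains
$(y_i)_{i\leq n}$ from $Zx$ to $wZx$ and $(y'_j)_{j\leq n'}$ from $Z'x'$ to
$w'Z'x'$. Note that $|y_i|\leq b(i+1)$, and likewise for $y'_j$. Let
$M=b+k+b(b+2)+2$. If $n<M$, then $n'\leq|y_n|\leq bM$, and we take the subwords
given by (F5).

Otherwise, the sets $y_{i+1}\setminus y_i$ with $b<i<M$ together contain more
than $k+b(b+2)$ moves. One of these has its target outside $\K$ and does not
belong to $y'_{\min(b+1,n')}$. It gives an equation $hy_i=h'y'_j$, where $h,h'$
are normed bodies, $b<i<M$ and $j>b$. Both $y_i$ and $y'_j$ have more than $b$
moves. By (F4), $\nm h=\nm{h'}$ and $j\leq|y'_j|\leq|y_i|+b\leq b(M+1)$. Writing
out $y_i$ and $y'_j$ as in (F5) gives $u$ and $u'$.

By symmetry, assume that $\nm Z\leq\nm{Z'}$. By (F1), $x\subseteq fx=gx'$, where
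$\nm f=0$ and $g$ is a descendant of $u'Z'$ at depth $\nm{uZ}$ with
$\nm g\geq\nm{Z'}-\nm Z$. If equality holds, we are done. Otherwise $\nm g>0$,
so $x=g_0x'$ for some $g_0\subseteq g$, and $\nm{g_0}\geq\nm g$. Then
\[
uZg_0\,x'=u'Z'\,x'\qquad\text{and}\qquad\nm{uZg_0}>\nm{u'Z'}.
\]
Only finitely many such equations can arise, and by (F2) each has finitely many
solutions $x'$. Let $\mathcal{D}$ consist of all these $x'$ and the
corresponding $g_0x'$.
\end{proof}

Call $x\in\C$ a \emph{tail} of $y$ if $y=gx$ for a normed word $g$. This
relation is reflexive on $\C$ and transitive.

\begin{lem}\label{lem:tails}
Every process $y$ has finitely many tails.
\end{lem}

\begin{proof}
Only finitely many $x$ satisfy an equation $wU=w'Zx$ with $U$ a base. Indeed,
by (F6), $N(U)$ contains $w'Zx$ or one of its successors outside $\K$. In both
cases it contains some $gx$ with $\nm g\leq2c$, and (F3) applies. Let
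$\mathcal{E}_0$ be the finite set consisting of these $x$, of $y$, and of the
members of $\mathcal{D}$. Let $\delta(x)$ be the least norm of a word $g$ with
$gx\in\mathcal{E}_0$, or $\infty$ if there is none. By (F3), it suffices to
bound the finite values of $\delta$ on $\C$.

\smallskip
\emph{Claim.} If $fU=gx$, where $U$ is a base and $f,g$ are words with
$\nm f<\nm g<\infty$, then $\delta(x)<\nm g$.

Write $g=w'Z'g_1$ and use induction on $\nm f$. If $\nm f=0$, then
$g_1x\in\mathcal{E}_0$. Otherwise write $f=wZf_1$ and apply
Lemma~\ref{lem:descent}. Either $g_1x\in\mathcal{D}$, or we obtain an equation
of the same form in which both norms are smaller by the same positive amount.
This proves the claim.

\smallskip
By (F3), there is an $M$ such that every $x\in\C$ with $\delta(x)\leq c$ is
$fU$ for a base $U$ and a word $f$ of norm at most $M$. Suppose that $x\in\C$
and $M+c<\delta(x)<\infty$. Let $g=wZg_1$ attain $\delta(x)$. Then
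$\delta(g_1x)\leq c$ and $\nm{g_1}>M$. The claim gives
$\delta(x)<\nm{g_1}<\nm g$, a contradiction.
\end{proof}

\begin{lem}\label{lem:recurrent}
Only finitely many $x\in\C$ satisfy $x\subseteq gx$ for some word $g$ with
$0<\nm g<\infty$.
\end{lem}

\begin{proof}
For such an $x$, let $\mathcal{M}$ be the set of processes of which $x$ is a
tail. A successor of $fx$, where $f$ is a normed word, has the form $f'x$ for a
successor $f'$ of $f$ or of $g$. If $f'$ is unnormed, it begins with an
unnormed body. So every successor of a member of $\mathcal{M}$ lies in
$\mathcal{M}\cup\K$.

Choose a base $U$ and a word $f$ of least norm with $fU\in\mathcal{M}$. If
$\nm f>0$, write $f=wZf_1$ and take a rule $Z\era{a}h$ with $\nm h=\nm Z-1$. By
minimality, the successor $hf_1U$ is not in $\mathcal{M}$, so it is in $\K$. In
every case, therefore, $\mathcal{M}$ contains a process $wy$, where $y$ is
either a base or $Zy'$ for a tail $y'$ of a member of $\K$. By
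Lemma~\ref{lem:tails}, there are finitely many such $y$, independently of $x$.
By (F6), $\mathcal{M}$ meets $N(y)$. So $x$ is a tail of one of finitely many
fixed processes, and Lemma~\ref{lem:tails} applies again.
\end{proof}

The \emph{type} of $x\in\C$ records which moves of a transparent prefix are
already present in $x$:
\[
I(x)=\{(a,h,w)\mid h\text{ is a body, $w$ is a transparent word, and }
(a,hwx)\in x\}.
\]
It plays a role similar to that of the sets of redundant variables in Fu's work
on branching bisimilarity~\cite{Fu}.

\begin{lem}\label{lem:types}
There are finitely many types.
\end{lem}

\begin{proof}
We first find a constant $B$ such that $|wx\setminus x|\leq B$ whenever
$(a,h,w)\in I(x)$ and $h$ is normed. As $x\in\C$ and $(a,hwx)\in x$, we can
write $x=w'Xx'$, with $x'\in\C$, so that $hwx=h'x'$ for a rule $X\era{a}h'$. If
$\nm h<\nm{h'}$, then $|wx|\leq b$ by (F4). If $\nm h=\nm{h'}$ and $X$ is
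transparent, then $x'\subseteq x$, and $|wx\setminus x|\leq b$ by (F4).

In the remaining cases, $X$ is normed, $\nm{h'}\leq\nm h$ and
$\nm{h'}<\nm h+\nm X$. By (F1), $x'\subseteq gww'Xx'$ for a descendant $g$ of
$h$ at depth $\nm{h'}$, and the word $gww'X$ has positive norm. If $g$ is
normed, Lemma~\ref{lem:recurrent} applies. Otherwise $x'\subseteq g$. Either
way, $x'$ lies in a fixed finite set. The same then holds for $hwx=h'x'$ and,
by (F3), for $wx$. This gives $B$.

Now fix $x$, $a$ and a normed body $h$. The language
$\{w\mid(a,h,w)\in I(x)\}$ is recognized by an automaton that reads $w$ from
right to left, keeps track of the current process, and enters a rejecting sink
once more than $B$ moves have been added to $x$. By (F5), it needs at most
$(|\mathcal{X}|+1)^B+1$ states. There are finitely many such languages. If $h$
is unnormed, membership of $(a,h,w)$ in $I(x)$ does not depend on $w$.
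\end{proof}

The last lemma adapts a finiteness argument of~\cite{CHS} to types.

\begin{lem}\label{lem:generic}
Let $f,g$ be words. For $x\in\C$ outside a finite set, the truth of $fx=gx$
depends only on $I(x)$.
\end{lem}

\begin{proof}
Let $\sim_n$ denote bisimilarity up to depth $n$. For finitely branching trees,
$\sim$ is the intersection of the $\sim_n$~\cite{HM}. We prove the following by
induction on $n$, for all words $f,g$:
\begin{quote}
if $I(x)=I(y)$, $fx=gx$ and $fy\not\sim_ngy$, then $x\subseteq ux$ for a
descendant $u$ of $f$ or $g$ at depth at most $n$ with $\nm u>0$.
\end{quote}
The case $n=0$ is vacuous. If exactly one of $f,g$ is transparent, take the
other as $u$. Otherwise $fy$ and $gy$ agree on $\ex$, and either both or
neither inherit the moves of $y$. By symmetry, we may thus assume that some
move $(a,f'y)$, with $f\era{a}f'$, is not matched by $gy$ up to $\sim_{n-1}$.

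Consider the move $(a,f'x)$ of $gx$. Suppose that $f$ and $g$ are transparent
and that this move belongs to $x$. Then $f'=hw$ with $(a,h,w)\in I(x)=I(y)$, so
$(a,f'y)\in y\subseteq gy$, which is impossible. Hence $f'x=g'x$ for some
$g\era{a}g'$. As $f'y\not\sim_{n-1}g'y$, the induction hypothesis applies.

By (F2), if some process of a given type fails the equation, then only finitely
many processes of that type satisfy it. Lemma~\ref{lem:types} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $t\in\Delta_0$ be as above. By Lemma~\ref{lem:types}, there is a finite set
$J$ of triples such that every type is determined by its intersection with $J$.
Consider the finitely many equations in $x$
\begin{align*}
hx&=h'x&&\text{for bodies $h,h'$},\\
hwXx&=h'x&&\text{for $(a,h,w)\in J$ and rules $X\era{a}h'$}.
\end{align*}
By Lemma~\ref{lem:generic}, their truth depends only on $I(x)$ outside a finite
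set $\mathcal{E}\subseteq\C$. By Lemma~\ref{lem:tails}, we may assume that
$\mathcal{E}$ contains the tails of its members. Define the \emph{profile}
$\kappa(x)$ to be $x$ if $x\in\mathcal{E}$, and $I(x)$ otherwise. There are
finitely many profiles, and $\kappa(x)$ determines both $I(x)$ and the truth of
the equations above.

We claim that $X$ and $\kappa(x)$ determine $\kappa(Xx)$. This is clear if $X$
is unnormed or $x\in\mathcal{E}$. Otherwise $Xx\notin\mathcal{E}$. A triple
$(a,h,w)\in J$ belongs to $I(Xx)$ iff either $hwXx=h'x$ for a rule
$X\era{a}h'$, or $X$ is transparent and $(a,h,wX)\in I(x)$. This proves the
claim. Words therefore act on profiles by $u\ast\kappa(x)=\kappa(ux)$.

For each $X$ and each profile $q=\kappa(x)$, choose a set $R(X,q)$ of rules
$X\era{a}h$ containing exactly one rule for each of the resulting moves
$(a,hx)$, except that moves of $x$ are omitted if $X$ is transparent. Whether
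two rules give the same move, and whether that move belongs to $x$, depends
only on $q$. So one choice serves for all $x$ with profile $q$. Introduce a
functor variable $X_q$ of rank $0$, put $\varepsilon_q=1$ and
$(Xu)_q=X_{u\ast q}\cdot u_q$, and take the equations
\[
X_q=\epsilon_X+\sum_{(X\era{a}h)\in R(X,q)}a\cdot h_q ,
\]
where $\epsilon_X$ is $1$ if $X$ is transparent and $0$ otherwise.

Let $q_0=\kappa(1)$. By induction on the word $u$, the edges leaving the root
of $u_{q_0}$ correspond bijectively to the moves of $u$. Moreover, the edge for
$(a,y)$ is labelled $a$ and leads to $u'_{q_0}$ for a word $u'$ denoting $y$.
Hence $u_{q_0}$ is bisimilar to $u$ and reduced. In particular,
$\min(t)\cong S_{q_0}\in\Delta_0$.

Finally, let $t\in\Gamma_1$, and let $t'$ be $t$ with its exits relabelled by a
fresh action $\surd$. In a scheme for $t$, replace $1$ with $\surd.0$, give
each nullary functor variable a dummy parameter, and add the first equation
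$S'=S(1)$. Proposition~\ref{prop:known}(2) shows that $t'\in\Delta_0$. So
$\min(t')\in\Delta_0\subseteq\Gamma_1$. Replacing every subterm $\surd.u$ with
$1$ in a $\Gamma$-scheme of rank at most one for $\min(t')$ gives such a scheme
for $\min(t)$.
\end{proof}

We can now decide closure under minimization at every level.

\begin{cor}
Over every non-empty alphabet, $\Gamma_0$ is the only one of the classes
$\Gamma_k$ and $\Delta_k$ that is closed under minimization. Those that contain
the minimizations of all their finitely branching members are exactly
$\Gamma_0$, $\Delta_0$ and $\Gamma_1$.
\end{cor}

\begin{proof}
All classes other than $\Gamma_0$ contain $\Delta_0$, so the first statement
follows from Theorem~\ref{thm:neg}. For the second, by Theorem~\ref{thm:pos},
it remains to find a finitely branching tree in $\Gamma_2\cap\Delta_1$ whose
minimization is not $\Delta$-algebraic. In \cite[Section~6.2]{ACEI} it is shown
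that the minimization of the tree $F(0,0)$, where
\[
F(x,y)=a.F(f.x,y)+b.F(x,f.y)+c.F(0,y)+d.F(x,0)+e.x+e.y
\]
and $a,\ldots,f$ are actions, has an undecidable MSO-theory. Put
\[
G(x)=a\cdot G(f\cdot x)+b\cdot G(x)\cdot f+c\cdot G(0)+d\cdot G(x)\cdot0
+e\cdot x+e .
\]
For $x$ without exits, $G(x)\cdot y$ satisfies the guarded equation for
$F(x,y)$. So $F(0,0)\cong G(0)\cdot0\in\Delta_1$. The code of this tree is an
example over $\{a\}$. Indeed, by Lemma~\ref{lem:code} a tree is
MSO-interpretable in its code, on the vertices reachable from the root through
the relations $\psi_j$.
\end{proof}

\section{Open questions}\label{sec:open}

Our results suggest the following algorithmic problems.
\begin{itemize}
\item Our proof of Theorem~\ref{thm:pos} does not provide an algorithm. Can a
scheme for $\min(t)$ be computed from a regular $\Delta$-scheme for a finitely
branching tree $t$? Applied to $a\cdot t+a\cdot t'$, such an algorithm would
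decide bisimilarity of these trees, in contrast with Corollary~\ref{cor:undec}.
\item Can $\rk_\Gamma(t)$ and $\rk_\Delta(t)$ be computed from a
$\Gamma$-scheme for a tree $t$ of bounded out-degree?
\end{itemize}

\end{document}
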